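# One recurrence for Sills's coefficients of the Dyson product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sills evaluated the coefficients of $x_r/x_s$, $x_r^2/(x_sx_t)$ and $x_rx_s/(x_tx_u)$ in the Dyson product. We prove all three formulas, and their generalization by Lv, Xin and Zhou, in about a page. The idea is to apply Good's recurrence even when some exponents are zero, and to compute the error. This removes the boundary conditions and the induction on the number of variables. The only tool is Lagrange interpolation in one variable.

## 1. The theorem

Let $a=(a_1,\dots,a_n)$ be a vector of nonnegative integers. Put

$$\sigma=a_1+\dots+a_n,\qquad M(a)=\frac{\sigma!}{a_1!\cdots a_n!}.$$

For $T\subseteq[n]=\{1,\dots,n\}$, write $a_T=\sum_{k\in T}a_k$ and $x_T=\prod_{k\in T}x_k$. The *Dyson product* is

$$F(a)=\prod_{k=1}^n P_k^{\,a_k},\qquad\text{where}\quad P_k=\prod_{i\ne k}\Bigl(1-\frac{x_i}{x_k}\Bigr).$$

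Dyson [1] conjectured that its constant term is $M(a)$. This was proved by Gunson and by Wilson, and later very briefly by Good [3]. We write $[Y]F$ for the coefficient of the monomial $Y$ in $F$.

**Theorem A** (Sills [11, Theorems 1.1, 1.4 and 1.6]). *Let $N=1+\sigma$ and*

$$Q(\alpha,\beta)=\frac{\alpha\beta\,(2N-\alpha-\beta)}{(N-\alpha)(N-\beta)(N-\alpha-\beta)}.$$

*Whenever the indices in a formula are distinct elements of $[n]$,*

$$\Bigl[\frac{x_r}{x_s}\Bigr]F(a)=-\frac{a_s}{N-a_s}\,M(a),\tag{1}$$

$$\Bigl[\frac{x_r^2}{x_sx_t}\Bigr]F(a)=Q(a_s,a_t)\,M(a),\tag{2}$$

$$\Bigl[\frac{x_rx_s}{x_tx_u}\Bigr]F(a)=Q(a_t,a_u)\,M(a).\tag{3}$$

It takes no more work to prove the following common generalization.

**Theorem B** (Lv, Xin and Zhou [9, Theorem 1.7], in an equivalent form). *Let $I\subseteq[n]$ have $m$ elements. Let $\mu$ be a monomial of degree $m$, with nonnegative exponents, in the variables $x_j$, $j\notin I$. Then*

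$$\Bigl[\frac{\mu}{x_I}\Bigr]F(a)=\sum_{T\subseteq I}(-1)^{|T|}\,\frac{1+\sigma}{1+\sigma-a_T}\,M(a).\tag{4}$$

The case $m=0$ is Dyson's identity. The case $m=1$ is (1), since $1-N/(N-a_s)=-a_s/(N-a_s)$. The case $m=2$ gives (2) and (3), since

$$1+\frac N{N-\alpha-\beta}-\frac N{N-\alpha}-\frac N{N-\beta}
=(2N-\alpha-\beta)\left(\frac1{N-\alpha-\beta}-\frac N{(N-\alpha)(N-\beta)}\right)=Q(\alpha,\beta).$$

## 2. Earlier proofs and what is new

**Good's method.** Good's identity $\sum_k1/P_k=1$ gives $F(a)=\sum_kF(a-e_k)$ when every $a_k$ is positive, where $e_k$ is the $k$th unit vector. Kadell [4] outlined its use for nonconstant coefficients. Sills and Zeilberger [12] automated it for fixed $n$, and Sills [11] applied it for general $n$.

The work in this method lies on the boundary $a_k=0$, which is handled by induction on $n$. When $x_k$ occurs in the numerator, the boundary value is a sum of other Dyson coefficients. In particular, (2) and (3) depend on each other and on (1). Sills checks the boundary relations for (1). For (2) and (3) he states them without writing out the check. Such a check for two related coefficients takes several pages in [8].

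**Laurent series.** Lv, Xin and Zhou [9] obtain Theorem B as the limit of a $q$-analogue, which also settles Sills's $q$-conjectures. They show that the coefficient is a polynomial in one of the $q^{a_k}$. They then evaluate it at nonpositive values of $a_k$ by repeated partial fraction decomposition in a field of iterated Laurent series.

**Multivariate interpolation.** The shortest earlier proof of (1) and (2) that I know is due to Károlyi, Nagy, Petrov and Volkov [7, §4]. It uses the coefficient form of the Combinatorial Nullstellensatz, an ordering argument that isolates one grid point, and the product evaluation from the Károlyi–Nagy proof of the $q$-Dyson theorem [6]. It treats the numerators $\mu=x_r^m$, so it does not include (3).

Károlyi, Lascoux and Warnaar [5] deduce one of Sills's $q$-conjectures from Kadell's orthogonality conjecture, which they prove. Further methods for computing Dyson coefficients appear in [2] and [10].

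**What is new.** Theorems A and B are known, and the contribution here is the proof. Let

$$S=S(a)=\{k:a_k>0\}.$$

For a function $f$ on $\mathbb Z_{\ge0}^n$, define

$$\Delta f(a)=f(a)-\sum_{k\in S}f(a-e_k).$$

We show that each side of (4) satisfies, **for every $a\in\mathbb Z_{\ge0}^n$**,

$$\Delta f(a)=\begin{cases}(-1)^mM(a)&\text{if }S=I,\\[2pt]0&\text{otherwise.}\end{cases}\tag{$*$}$$

The homogeneous recurrence for positive $a$ and the use of Lagrange interpolation are Good's. The extension $(*)$ appears to be new. It replaces the recurrence, the initial condition and all the boundary conditions of [11] by one equation. The monomial stays fixed, so no relations between different nonconstant coefficients need checking. No $q$-deformation, negative exponents $a_k$ or multivariate interpolation is needed either.

The proof covers Theorems A and B in full, including zero exponents. It does not address the $q$-analogues, which are stated in [11] as conjectures.

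## 3. The proof

The following lemma says what remains of Good's identity when some of its terms are left out.

**Lemma.** *Let $S\subseteq[n]$ have $\ell$ elements, and let $z=(x_j)_{j\notin S}$. Let $h_d(z)$ be the sum of all monomials of degree $d$ in $z$. As a power series in $z$, with coefficients rational in the other variables,*

$$1-\sum_{k\in S}\frac1{P_k}=(-1)^\ell\,\frac{h_\ell(z)}{x_S}+(\text{terms of degree}>\ell\text{ in }z).$$

*Proof.* For $\ell=0$ this reads $1=1$, so let $\ell\ge1$. For $k\in S$, expanding geometric series gives

$$\frac1{P_k}=\lambda_k\sum_{d\ge0}h_d(z)\,x_k^{-d},\qquad\text{where}\quad\lambda_k=\prod_{i\in S\setminus\{k\}}\Bigl(1-\frac{x_i}{x_k}\Bigr)^{-1}.\tag{5}$$

Lagrange interpolation at the nodes $1/x_k$, $k\in S$, evaluated at $0$, says that $\sum_{k\in S}\lambda_k\,p(1/x_k)=p(0)$ for every polynomial $p$ of degree less than $\ell$. Take $p(y)=y^d$ for $d<\ell$, and then $p(y)=y^\ell-\prod_{k\in S}(y-1/x_k)$. This gives

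$$\sum_{k\in S}\lambda_kx_k^{-d}=\begin{cases}1,&d=0,\\0,&0<d<\ell,\\-(-1)^\ell/x_S,&d=\ell.\end{cases}$$

Now sum (5) over $k\in S$. $\square$

**Proof of Theorem B.** By induction on $\sigma$, the values of $\Delta f$ determine $f$. So it suffices to show that both sides of (4) satisfy $(*)$.

*The left side.* Let $c(a)=[\mu/x_I]F(a)$.

Suppose that $I\not\subseteq S$, say $a_i=0$ with $i\in I$. Among $P_1,\dots,P_n$, only $P_i$ contains negative powers of $x_i$. Hence $c(a)$ and all $c(a-e_k)$, $k\in S$, are zero, and $(*)$ holds.

Now suppose that $I\subseteq S$, and use the notation of the Lemma. The product $F(a)=\prod_{k\in S}P_k^{a_k}$ is a polynomial in $z$. Its value at $z=0$ is the Dyson product $F_S$ in the variables $x_k$, $k\in S$, with exponents $a_k$. Multiplying the Lemma by $F(a)$ gives

$$F(a)-\sum_{k\in S}F(a-e_k)=(-1)^\ell\,\frac{h_\ell(z)}{x_S}\,F_S+(\text{terms of degree}>\ell\text{ in }z).\tag{6}$$

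The coefficient of $\mu/x_I$ in this Laurent polynomial is $\Delta c(a)$.

- If $S\ne I$, then $\mu/x_I$ has degree at most $m<\ell$ in $z$. So $\Delta c(a)=0$.
- If $S=I$, then $\mu$ is a monomial of degree $\ell=m$ in $z$, and it occurs exactly once in $h_\ell(z)$. So $\Delta c(a)=(-1)^m\,[1]F_I$.

In the last case, $[1]F_I=M(a)$. For $m=0$ this says $1=1$. For $m>0$ it is Dyson's identity, which we obtain by running the present proof first with $m=0$. Thus $c$ satisfies $(*)$.

*The right side.* Fix $T\subseteq I$. Put $b=\sigma-a_T=\sum_{k\notin T}a_k$ and

$$g_T(a)=\frac{1+\sigma}{1+b}\,M(a)=\frac{(1+\sigma)!}{(1+b)\,a_1!\cdots a_n!}.$$

For $k\in S$,

$$g_T(a-e_k)=\frac{a_k}{1+b}\,M(a)\quad\text{if }k\in T,\qquad g_T(a-e_k)=\frac{a_k}{b}\,M(a)\quad\text{if }k\notin T.$$

Subtracting the terms with $k\in T$ from $g_T(a)$ leaves $M(a)$. The terms with $k\notin T$ add up to $M(a)$, unless there are none, which happens exactly when $S\subseteq T$. So $\Delta g_T(a)$ equals $M(a)$ if $S\subseteq T$, and $0$ otherwise.

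Applying $\Delta$ to the right side of (4) therefore gives

$$M(a)\sum_{T:\;S\subseteq T\subseteq I}(-1)^{|T|}.$$

This equals $(-1)^mM(a)$ if $S=I$, and $0$ otherwise, which is $(*)$. $\blacksquare$

## 4. What the coefficients count

The proof shows why the answer does not depend on the numerator $\mu$: every monomial in $h_m(z)$ has coefficient $1$. It also gives a generating function and a combinatorial interpretation.

**Corollary.** *With $I$ and $\mu$ as in Theorem B,*

$$\sum_{a}\Bigl(\Bigl[\frac{\mu}{x_I}\Bigr]F(a)\Bigr)y_1^{a_1}\cdots y_n^{a_n}=\frac1{1-y_1-\dots-y_n}\sum_{T\subseteq I}\frac{(-1)^{|T|}}{1-\sum_{k\in T}y_k}.$$

*Moreover, $(-1)^m[\mu/x_I]F(a)$ is the number of pairs consisting of a word with $a_k$ copies of each letter $k$, and a prefix of that word whose set of letters is exactly $I$.*

*Proof.* On generating functions, $\Delta$ is multiplication by $1-y_1-\dots-y_n$. By $(*)$, the series on the left is therefore

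$$\frac{(-1)^m}{1-y_1-\dots-y_n}\sum_{a:\,S(a)=I}M(a)\,y_1^{a_1}\cdots y_n^{a_n}.$$

The sum enumerates the words whose set of letters is $I$, and $1/(1-y_1-\dots-y_n)$ enumerates their arbitrary continuations. This proves the second claim. The words with all letters in $T$ are enumerated by $1/(1-\sum_{k\in T}y_k)$, so inclusion–exclusion gives the first. $\square$

This explains the factor in (1). For $I=\{s\}$, the number of admissible prefixes of a word is the length of its initial run of $s$'s. In a random arrangement of the $\sigma$ letters, each of the $a_s$ copies of $s$ precedes all $\sigma-a_s$ letters different from $s$ with probability $1/(1+\sigma-a_s)$. So the mean length of that run is $a_s/(1+\sigma-a_s)$.
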